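\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\lpp}{L^{\bm\alpha,\bm\beta}_{m,n}}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

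\title{An elementary proof of the critical limit theorem\\
for last passage percolation with thick boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Emrah, Ferrari and Liu proved that exponential last passage percolation with
critical thick boundaries on both sides has generalized Baik--Rains
fluctuations, settling a conjecture of Ben Arous and Corwin. We give a short,
self-contained proof of their theorem, for all parameters and with the same
$2\times2$ limit kernel. The exact formula comes from a Kolmogorov equation and
two rational interpolations. The asymptotics come from one bound on a
logarithmic derivative. We use no Schur process, no geometric weights and no
localization of integrals near a saddle point.
\end{abstract}

\section{Introduction}

\subsection{Exponential LPP with thick boundaries}

This article concerns the following model of last passage percolation (LPP).
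Fix integers $k,\ell\ge1$ and numbers
$\alpha_1,\dots,\alpha_\ell,\beta_1,\dots,\beta_k>-1/2$. Attach to the lattice
sites $(i,j)$ with $i>-\ell$ and $j>-k$ the independent weights
\begin{equation}\label{E:model}
\omega_{i,j}\sim
\begin{cases}
\Exp(1), & i>0,\ j>0,\\
\Exp(\frac12+\alpha_{i+\ell}), & i\le0,\ j>0,\\
\Exp(\frac12+\beta_{j+k}), & i>0,\ j\le0,\\
0, & i\le0,\ j\le0,
\end{cases}
\end{equation}
where exponential laws are labelled by their rates. Let $\lpp$ be the largest
total weight of an up-right path from $(-\ell+1,-k+1)$ to $(m,n)$. As $(m,n)$
tends to infinity along the diagonal, a boundary column or row is
\emph{critical} if its parameter is within $\Or(n^{-1/3})$ of zero.

\subsection{Background: the conjecture of Ben Arous and Corwin}

For $k=\ell=1$, the model is closely related to the totally asymmetric simple
exclusion process (TASEP) with two-sided Bernoulli initial data. Its fluctuations
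were predicted by Pr\"ahofer and Spohn~\cite{PS02}. In the stationary case,
Ferrari and Spohn~\cite{FS06} proved convergence to the Baik--Rains
distribution~\cite{BR00}. Ben Arous and Corwin~\cite{BC11} completed the picture
by comparison with the one-sided models of~\cite{BBP05}. Their method also
applies to thick boundaries, unless both sides are critical. For that case they
conjectured that there is a limit law and that only the critical columns and
rows affect it.

Emrah, Ferrari and Liu proved this and computed the
limit~\cite[Theorem~2.4]{EFL25}. They relate a geometric version of the model to
a Schur process, use the correlation kernel of that process~\cite{OR03}, pass to
exponential weights, and continue the result analytically. They then analyse the
four entries of the kernel by steep descent, on contours that vary with the size
of the system, and add tail estimates for each entry.

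\subsection{A shorter proof}

We reprove their result, stated below as Theorem~\ref{T:main}. There are two
simplifications.

First, we work with exponential weights throughout. The nonzero weights fill a
Young diagram, and the last passage time is the absorption time of a finite
Markov chain that erodes this diagram. A few lines verify that a finite
determinant solves the backward equation. This determinant is visibly entire in
the parameters. Our diagram has two corners, and one interpolation for each
corner turns the determinant into a Fredholm determinant with a $2\times2$
kernel.

Second, we write the finite kernel on the contours of the limit kernel. Up to a
fixed number of linear factors, its four entries are built from one function
$\psi_N$, and $\psi_N'/\psi_N$ is a ratio of two quadratics. A bound on this ratio
(Lemma~\ref{L:bound}) gives a single majorant for the Fredholm series. That
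majorant justifies both the extension to nonpositive parameters and the passage
to the limit.

\subsection{Related literature}

The limit kernel and the arrangement of its contours are due to~\cite{EFL25}.
From that article we also keep the rotation of the lattice and the idea of
continuing from positive parameters, which was used earlier
in~\cite{BR00,FS06}.

The determinant in Proposition~\ref{P:det} is of the type introduced by
Sch\"utz~\cite{Sch97}; see~\cite{RS06,JR22} for inhomogeneous rates. It is not
new: after relabelling, it appears in the work of Liu and
Tripathi~\cite[Section~1.2]{LT26}, who integrate a joint density due to Hong, Liu
and Tripathi. We verify it directly, using Sch\"utz's observation that a blocked
jump produces proportional rows. Checking a distribution function against the
backward equation is the approach of~\cite{NQR20}.

Determinants of this type are converted into Fredholm determinants by splitting
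off a triangular part in~\cite{JR22,BLL26,LT26}. The closest result is that
of~\cite{LT26}, which gives a scalar kernel for general shapes in terms of a
random walk hitting expectation. The interpolation in Section~\ref{S:fred} leads
instead to the matrix kernel of~\cite{EFL25}. Hankel operators enter there much
as they do in~\cite{BW00}, and the last step of that section is the algebraic
device used for extended kernels in~\cite{BCR15}.

\subsection{Notation}

For a $2\times2$ kernel $K$ we write
\begin{equation}\label{E:series}
\det(\Id-K)_{(s,\infty)}:=\sum_{\nu\ge0}\frac{(-1)^\nu}{\nu!}
\sum_{i_1,\dots,i_\nu=1}^2\int_{(s,\infty)^\nu}
\det\big[K_{i_hi_{h'}}(\xi_h,\xi_{h'})\big]_{h,h'=1}^\nu\,
\dx\xi_1\cdots\dx\xi_\nu .
\end{equation}
We use the standard facts about determinants of trace class
operators~\cite[Chapter~3]{Sim05}: they are multiplicative,
$\det(\Id-XY)=\det(\Id-YX)$, $\det(\Id+X)=1$ if $X^2=0$, and they agree
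with~\eqref{E:series} for continuous kernels.

The \emph{left wedge} with apex $c\in\R$ is the contour
$c+e^{\pm2\pi\I/3}[0,\infty)$, and the \emph{right wedge} is
$c+e^{\pm\pi\I/3}[0,\infty)$. Wedges and vertical lines are oriented upwards. The
circle $\cC_R=\{|z|=R\}$ is oriented anticlockwise. The space of polynomials of
degree less than $n$ is denoted by $\Pol_n$.

\section{Main results}

\subsection{Exact distribution}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ be a Young diagram, with cells
$(i,j)$ for $1\le j\le d$ and $1\le i\le\lambda_j$. Let $a_i,b_j$ be real numbers
with $a_i+b_j>0$ on every cell, and give the cells independent $\Exp(a_i+b_j)$
weights. Denote by $L_\lambda$ the largest weight of an up-right path in
$\lambda$ starting at $(1,1)$, with $L_\lambda=0$ if $\lambda$ is empty. Put
\[
P_i(z):=\prod_{h=1}^i(z-a_h),\qquad Q_j(z):=\prod_{h=1}^j(z+b_h),\qquad
r_j(z):=e^{-t(z+b_j)}Q_{j-1}(z)\prod_{i=1}^{\lambda_j}\frac{a_i+b_j}{a_i-z},
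\]
and
\begin{equation}\label{E:D}
D_\lambda(t):=\det\bigg[\frac1{2\pi\I}\oint\frac{r_j(z)}{Q_h(z)}\,\dx z\bigg]_{j,h=1}^d .
\end{equation}
The contour is an anticlockwise circle large enough to enclose all poles. Hence
$D_\lambda(t)$ is an entire function of the parameters $a_i,b_j$.

\begin{prop}\label{P:det}
For all $t\ge0$ we have $\Pb(L_\lambda\le t)=D_\lambda(t)$.
\end{prop}

The rotation $(i,j)\mapsto(m+1-i,n+1-j)$ maps the nonzero weights that enter
$\lpp$ onto the diagram
\begin{equation}\label{E:shape}
d=n+k,\qquad \lambda_1=\dots=\lambda_n=m+\ell,\qquad
\lambda_{n+1}=\dots=\lambda_d=m .
\end{equation}
A path that leaves this diagram collects no further weight, so $\lpp$ is a
special case of $L_\lambda$.

\begin{prop}\label{P:fred}
Let $\lambda$ be the diagram~\eqref{E:shape}, let $t\ge0$, and suppose that all
$a_i$ and $b_j$ are positive. Let $\phi_1$ and $\phi_2$ be nonzero constant
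multiples of $e^{tz}P_m/Q_d$ and $e^{tz}P_{m+\ell}/Q_n$, respectively. Then
$D_\lambda(t)=\det(\Id-K)_{(0,\infty)}$, where
\begin{align}
K_{ij}(\xi,\zeta)&:=\frac1{(2\pi\I)^2}\oint_{\cC_-}\dx w\oint_{\cC_+}\dx v\,
\frac{\phi_i(w)}{\phi_j(v)}\frac{e^{w\xi-v\zeta}}{v-w}
-\Id_{i<j}\,G(\xi-\zeta),\label{E:Kfin}\\
G(u)&:=\frac1{2\pi\I}\int_{\I\R}e^{zu}\frac{\phi_1(z)}{\phi_2(z)}\,\dx z .\nonumber
\end{align}
Here $\cC_-$ is an anticlockwise loop in $\{\re z<0\}$ around all the points
$-b_j$, and $\cC_+$ is a clockwise loop in $\{\re z>0\}$ around all the points
$a_i$.
\end{prop}

Section~\ref{S:finite} contains the proofs of both propositions.

\subsection{Critical limit fluctuations}

Fix $R>0$ and set
\begin{equation}\label{E:apex}
(c_1,c_2):=(2R,-4R),\qquad (c_1',c_2'):=(4R,-2R).
\end{equation}
Let $\gamma_i$ be the left wedge with apex $c_i$, and $\Gamma_j$ the right wedge
with apex $c_j'$. Put $\Sigma_{ij}:=\gamma_i\times\Gamma_j$ for $(i,j)\ne(1,2)$.
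The wedges $\gamma_1$ and $\Gamma_2$ cross, so for the remaining entry we use
\[
\Sigma_{12}:=
\begin{cases}
(\gamma_2+\cC_R)\times\Gamma_2, & \xi>\zeta,\\
\gamma_1\times(\Gamma_1-\cC_R), & \xi\le\zeta,
\end{cases}
\]
where a signed sum of contours stands for the signed sum of the integrals. In
every case,
\begin{equation}\label{E:geom}
\re w\le c_i,\qquad \re v\ge c_j',\qquad |v-w|\ge R/2
\qquad\text{for }(w,v)\in\Sigma_{ij}.
\end{equation}
To a pair of functions $\phi=(\phi_1,\phi_2)$ we associate the kernel
\begin{equation}\label{E:Kphi}
K[\phi]_{ij}(\xi,\zeta):=\frac1{(2\pi\I)^2}\iint_{\Sigma_{ij}}
\frac{\phi_i(w)}{\phi_j(v)}\frac{e^{w\xi-v\zeta}}{v-w}\,\dx w\,\dx v .
\end{equation}

\begin{defin}[Generalized Baik--Rains distribution~\cite{EFL25}]\label{D:gBR}
Given nonempty real vectors $\bfx$ and $\bfy$, choose $R$ with
$|x_i|,|y_j|<R/2$ for all $i,j$. Let $p(z):=\prod_i(z-x_i)$,
$q(z):=\prod_j(z+y_j)$ and
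\[
\phi^\infty_1(z):=\frac{e^{-z^3/3}}{q(z)},\qquad
\phi^\infty_2(z):=e^{-z^3/3}p(z),\qquad
F_{\bfx,\bfy}(s):=\det(\Id-K[\phi^\infty])_{(s,\infty)} .
\]
\end{defin}

Entry by entry, $K[\phi^\infty]$ is the kernel $K^{\bfx,\bfy}$
of~\cite[Definition~2.3]{EFL25}, with one particular choice of the contours
allowed there. By Cauchy's theorem it does not depend on $R$. The convergence of
its Fredholm series is part of the proof below.

\begin{thm}[Emrah--Ferrari--Liu]\label{T:main}
Let $\tilde\alpha_1,\dots,\tilde\alpha_\ell,\tilde\beta_1,\dots,\tilde\beta_k\ge0$,
and suppose that $\mathcal I:=\{i:\tilde\alpha_i=0\}$ and
$\mathcal J:=\{j:\tilde\beta_j=0\}$ are nonempty. Fix $\bfx\in\R^\ell$,
$\bfy\in\R^k$ and $\tau\in\R$, and let
\begin{gather*}
\alpha_i=\tilde\alpha_i+(16N)^{-1/3}x_i,\qquad
\beta_j=\tilde\beta_j+(16N)^{-1/3}y_j,\\
m=N-\tau(2N)^{2/3}+\Or(1),\qquad n=N+\tau(2N)^{2/3}+\Or(1).
\end{gather*}
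Then, for every $s\in\R$,
\[
\lim_{N\to\infty}\Pb\big(\lpp\le4N+(16N)^{1/3}s\big)
=F_{\bfx_{\mathcal I}-\tau,\;\bfy_{\mathcal J}+\tau}(s+\tau^2),
\]
where $\bfx_{\mathcal I}-\tau=(x_i-\tau)_{i\in\mathcal I}$ and
$\bfy_{\mathcal J}+\tau=(y_j+\tau)_{j\in\mathcal J}$.
\end{thm}

We give the proof in Section~\ref{S:asymp}.

\section{Proof of the exact formulas}\label{S:finite}

\subsection{The backward equation}

\begin{proof}[Proof of Proposition~\ref{P:det}]
Let $T_{i,j}$ be the largest weight of an up-right path in $\lambda$ starting at
$(i,j)$, and let $T_{i,j}=0$ outside $\lambda$. Then
$T_{i,j}-\max\{T_{i+1,j},T_{i,j+1}\}$ is the weight of the cell $(i,j)$. Delete
each cell at its time $T_{i,j}$. By lack of memory, the remaining diagram is a
Markov chain that loses each corner $(i,j)$ at rate $a_i+b_j$. It becomes empty
at time $L_\lambda$. With $\lambda_{d+1}:=0$ and $e_j$ the $j$th unit vector, the
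functions $u_\lambda(t)=\Pb(L_\lambda\le t)$ therefore satisfy
\begin{equation}\label{E:kolm}
u_\lambda'=\sum_{j:\,\lambda_j>\lambda_{j+1}}(a_{\lambda_j}+b_j)
\,(u_{\lambda-e_j}-u_\lambda),\qquad u_\lambda(0)=\Id_{\lambda=0}.
\end{equation}
On the subdiagrams of a given diagram this is a finite linear system, so it has
only one solution. We check that $D_\lambda$ solves it.

The derivative $D_\lambda'$ is a sum of $d$ determinants. In the $j$th one,
$r_j$ is replaced by $\partial_tr_j=-(z+b_j)r_j$. There are three cases.
\begin{itemize}
\item Suppose that $\lambda_j>\lambda_{j+1}$, and write $a=a_{\lambda_j}$.
Lowering $\lambda_j$ by one multiplies $r_j$ by $\frac{a-z}{a+b_j}$ and changes
no other row. Since $-(z+b_j)=(a+b_j)\big(\frac{a-z}{a+b_j}-1\big)$, the $j$th
determinant is $(a+b_j)(D_{\lambda-e_j}-D_\lambda)$.
\item If $j<d$ and $\lambda_j=\lambda_{j+1}$, then $(z+b_j)r_j$ is proportional
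to $r_{j+1}$, and the determinant vanishes.
\item If $j=d$ and $\lambda_d=0$, then $(z+b_d)r_d/Q_h$ is entire for every $h$,
and the last row vanishes.
\end{itemize}
This gives the differential equation. If $\lambda=0$, then $r_j/Q_h$ is entire
for $h<j$, and $r_j/Q_j$ has one pole, with residue $1$. Hence $D_0=1$. If
$\lambda_1\ge1$ and $t=0$, then $r_1/Q_h=\Or(z^{-2})$ at infinity for every $h$,
so the first row vanishes and $D_\lambda(0)=0$.
\end{proof}

\subsection{Passage to a Fredholm determinant}\label{S:fred}

If $f$ is meromorphic in the half-plane $\{\pm\re z>0\}$ and has finitely many
poles there, let $\Pi_\pm f$ be the sum of its principal parts at those poles.
This is a rational function that vanishes at infinity. Let $\cH$ be the space of
holomorphic functions on $\{\re z<0\}$.

\begin{proof}[Proof of Proposition~\ref{P:fred}]
\textbf{Step 1: interpolation.} For $g\in\cH$, set
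$\Lambda_h(g):=\frac1{2\pi\I}\oint_{\cC_-}g/Q_h\,\dx z$. We have
$\Lambda_h(r_j)=0$ for $h<j$ and $\Lambda_j(r_j)=1$, so
$\det[\Lambda_h(r_j)]=1$. The function $r_j-\Pi_+r_j$ is entire, while
$(\Pi_+r_j)/Q_h=\Or(z^{-2})$ integrates to zero over a large circle. Therefore
\begin{equation}\label{E:split}
D_\lambda(t)=\det\big[\Lambda_h(r_j-\Pi_+r_j)\big]_{j,h=1}^d .
\end{equation}
The functions $r_1,\dots,r_d$ form a basis of $V:=V_2+V_1\subset\cH$, where
\[
V_2:=\frac{e^{-tz}}{P_{m+\ell}}\,\Pol_n,\qquad
V_1:=\frac{e^{-tz}Q_n}{P_m}\,\Pol_k .
\]
We interpolate $g\in\cH$ by an element of $V$, first at the zeros of $Q_n$ and
then at the remaining zeros of $Q_d$. Define
\[
J_ig:=\phi_i^{-1}\,\Pi_-(\phi_ig)\in\cH,\qquad J:=J_2+J_1(\Id-J_2).
\]
Since $\phi_ig-\Pi_-(\phi_ig)\in\cH$, we have $(\Id-J_2)\cH\subset Q_n\cH$ and
$(\Id-J_1)\cH\subset Q_d\cH$. Next, $\Pi_-(\phi_2g)\in\Pol_n/Q_n$, and
$\Pi_-(\phi_1Q_ng)\in\Pol_k\,Q_n/Q_d$. Hence $J_2\cH\subset V_2$ and
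$J_1(Q_n\cH)\subset V_1$. It follows that
\[
Jg\in V\qquad\text{and}\qquad g-Jg=(\Id-J_1)(\Id-J_2)g\in Q_d\cH .
\]
Every $\Lambda_h$ vanishes on $Q_d\cH$. We may thus replace $\Pi_+$ by $J\Pi_+$
in~\eqref{E:split}. The latter operator maps $V$ into itself, and
$\det[\Lambda_h(r_j)]=1$, so
\begin{equation}\label{E:detV}
D_\lambda(t)=\det(\Id-J\Pi_+)_V .
\end{equation}

\textbf{Step 2: Laplace transform.} For $f\in L^2(0,\infty)$, let
$f^\pm(z):=\int_0^\infty e^{\pm z\xi}f(\xi)\,\dx\xi$, defined for $\pm\re z<0$.
Let $A_i$, $B_j$ and $G$ be the operators on $L^2(0,\infty)$ with kernels
\[
\frac1{2\pi\I}\oint_{\cC_-}e^{w(\xi+\zeta)}\phi_i(w)\,\dx w,\qquad
\frac1{2\pi\I}\oint_{\cC_+}\frac{e^{-v(\xi+\zeta)}}{\phi_j(v)}\,\dx v,\qquad
G(\xi-\zeta).
\]
The first two have finite rank. The third is bounded, because $\phi_2/\phi_1$ is
a polynomial of degree $k+\ell\ge2$ with no zeros on $\I\R$. We have
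\begin{equation}\label{E:dict}
\Pi_-(\phi_if^+)=(A_if)^-,\qquad
\Pi_+(f^-/\phi_j)=(B_jf)^+,\qquad
\Pi_-(\phi_1f^-/\phi_2)=(Gf)^-,
\end{equation}
where in the last identity $f$ lies in the range of $A_2$, so that $f$ decays
exponentially and $f^-$ is rational. Indeed, for the functions $g$ in question,
Cauchy's formula gives
\[
\Pi_-g(z)=\frac1{2\pi\I}\oint_{\cC_-}\frac{g(w)}{z-w}\,\dx w\quad(\re z>0),\qquad
\Pi_+g(z)=\frac1{2\pi\I}\oint_{\cC_+}\frac{g(v)}{v-z}\,\dx v\quad(\re z<0).
\]
For the last identity, deform $\cC_-$ to $\I\R$. In all three cases the
denominator $u$ has positive real part, and inserting
$1/u=\int_0^\infty e^{-u\xi}\,\dx\xi$ gives~\eqref{E:dict}.

For $r\in V$, there is a unique $Xr\in L^2(0,\infty)$ with $(Xr)^+=\Pi_+r$. Let
$Yf:=Jf^+\in V$. Then $YX=J\Pi_+$. Moreover, \eqref{E:dict} shows that
\[
\Pi_+J_if^+=(B_iA_if)^+,\qquad \Pi_+J_1J_2f^+=(B_1GA_2f)^+ .
\]
This computes $XY$, and~\eqref{E:detV} becomes
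\begin{equation}\label{E:scalar}
D_\lambda(t)=\det(\Id-B_1A_1-B_2A_2+B_1GA_2)_{L^2(0,\infty)} .
\end{equation}

\textbf{Step 3: the matrix kernel.} Put
\[
\bA:=\begin{pmatrix}A_1\\A_2\end{pmatrix},\qquad
\bB:=\begin{pmatrix}B_1&B_2\end{pmatrix},\qquad
\bG:=\begin{pmatrix}0&G\\0&0\end{pmatrix}.
\]
The kernel of $\bA\bB-\bG$ is~\eqref{E:Kfin}, and the operator
in~\eqref{E:scalar} is $\Id-\bB(\Id-\bG)\bA$. Replace $\bA,\bB,\bG$ by
$W\bA,\ \bB W^{-1},\ W\bG W^{-1}$, where
$W=\operatorname{diag}(e^{-\delta\xi},e^{\delta\xi})$ and $\delta>0$ is less than
the distance from $\cC_\pm$ to $\I\R$. This changes neither $\bB(\Id-\bG)\bA$ nor
the Fredholm series of $K$. The defining contour integrals are now absolutely
convergent integrals of rank one operators. Thus all three operators are trace
class, and their kernels are continuous. Since $\bG^2=0$,
\[
D_\lambda(t)=\det(\Id+\bG)\,\det\big(\Id-(\Id-\bG)\bA\bB\big)
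=\det(\Id+\bG-\bA\bB)=\det(\Id-K)_{(0,\infty)}.\qedhere
\]
\end{proof}

\section{The large-$N$ limit}\label{S:asymp}

We turn to Theorem~\ref{T:main}. We rescale the weights, so that no change of
variables is needed in the contour integrals. Set
\[
\e:=(16N)^{-1/3},\qquad a:=\frac1{2\e}-\tau,\qquad b:=\frac1{2\e}+\tau,\qquad
\kappa:=ab=4N\e-\tau^2,\qquad \sigma:=s+\tau^2 .
\]
Then $\e\lpp$ has the law of $L_\lambda$ for the diagram~\eqref{E:shape} with
\[
a_1=\dots=a_m=a,\quad a_{m+i}=\frac{\alpha_{\ell+1-i}}\e-\tau,\qquad
b_1=\dots=b_n=b,\quad b_{n+j}=\frac{\beta_{k+1-j}}\e+\tau .
\]
By Proposition~\ref{P:det}, for large $N$,
\begin{equation}\label{E:prob}
\Pb\big(\lpp\le4N+(16N)^{1/3}s\big)=D_\lambda(\kappa+\sigma).
\end{equation}

The parameters of the critical columns and rows are the entries of
$\hat\bfx:=\bfx_{\mathcal I}-\tau$ and $\hat\bfy:=\bfy_{\mathcal J}+\tau$, which
do not depend on $N$. All other parameters tend to $+\infty$. Choose $R$ so that
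$(\hat\bfx,\hat\bfy)$ lies in the complex polydisc
\[
U:=\{|\hat x_i|<R/2,\ |\hat y_j|<R/2\ \text{ for all }i,j\}.
\]
From now on we let $(\hat\bfx,\hat\bfy)$ vary in $U$, leaving the other
parameters unchanged. Let $p,q,\phi^\infty$ be formed from $(\hat\bfx,\hat\bfy)$
as in Definition~\ref{D:gBR}. Let $p_N(z):=\prod(1-z/a_i)$ and
$q_N(z):=\prod(1+z/b_j)$, with products over the noncritical boundary columns and
rows. Finally, define
\[
\psi_N(z):=e^{\kappa z}\frac{(1-z/a)^m}{(1+z/b)^n},\qquad
\phi_1^N:=\frac{\psi_N}{q\,q_N},\qquad \phi_2^N:=\psi_N\,p\,p_N .
\]

\begin{lem}\label{L:bound}
On the contours $\gamma_1,\gamma_2,\Gamma_1,\Gamma_2,\cC_R$ we have
$\phi_i^N\to\phi_i^\infty$ pointwise. For each $M>0$ there is a constant $C$ such
that, for all large $N$, for $i=1,2$ and uniformly on $U$,
\[
|\phi_i^N(w)|\le Ce^{-M|w|}\ \text{ on }\gamma_1\cup\gamma_2\cup\cC_R,\qquad
|\phi_i^N(v)|^{-1}\le Ce^{-M|v|}\ \text{ on }\Gamma_1\cup\Gamma_2\cup\cC_R .
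\]
\end{lem}

\begin{proof}
On these contours and for large $N$, each linear factor of $p,q,p_N,q_N$ is
bounded away from zero and is $\Or(1+|z|)$. Also $p_N,q_N\to1$. It is therefore
enough to consider $\psi_N$. We have
\begin{equation}\label{E:logder}
\frac{\psi_N'(z)}{\psi_N(z)}=\kappa-\frac m{a-z}-\frac n{b+z}
=\frac{-z^2+\delta_1z+\delta_0}{1-(z^2+2\tau z)/\kappa},
\end{equation}
where $\delta_1=(n-m)/\kappa-2\tau$ and $\delta_0=\kappa-(mb+na)/\kappa$. Here
\[
\kappa=\frac1{4\e^2}-\tau^2,\qquad n-m=\frac\tau{2\e^2}+\Or(1),\qquad
mb+na=\frac{m+n}{2\e}-\tau(n-m)=\kappa^2+\Or(\e^{-1}).
\]
Thus $\delta_0,\delta_1\to0$. As $\psi_N(0)=1$, it follows that
$\psi_N(z)\to e^{-z^3/3}$ locally uniformly. This proves the convergence, and
also the bounds on any bounded part of the contours.

Now let $z=c+\rho\theta$, $\rho\ge0$, $|\theta|=1$, run along a ray of one of the
wedges. Then $\theta^3=1$ for a left wedge and $\theta^3=-1$ for a right wedge.
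In both cases $-\theta^2=e^{\pm\pi\I/3}$. By~\eqref{E:logder},
\[
\theta^3\frac{\dx}{\dx\rho}\log|\psi_N(z)|
=-\re\frac{1+o(1)}{\rho^{-2}+\kappa^{-1}e^{\pm\pi\I/3}(1+o(1))},
\]
where the terms $o(1)$ tend to zero as $\rho\to\infty$, uniformly in large $N$.
The fraction has argument at most $\pi/3+o(1)$ in absolute value, and modulus at
least $(1+o(1))/(\rho^{-2}+\kappa^{-1})$. So, for large $\rho$, the right-hand
side is at most $-\frac13(\rho^{-2}+\kappa^{-1})^{-1}$. This is less than $-M-1$
once $\rho$ and $N$ both exceed suitable constants. Integrating in $\rho$ gives
the bounds, the extra factor $e^{-\rho}$ absorbing the linear factors.
\end{proof}

Next we move the kernel~\eqref{E:Kfin} onto the contours $\Sigma_{ij}$. Define
\[
K^N_{ij}(\xi,\zeta):=K[\phi^N]_{ij}(\xi,\zeta)-\Id_{i<j}\,E_N(\xi-\zeta),\qquad
E_N(u):=\frac1{2\pi\I}\int\frac{e^{zu}\,\dx z}{(p\,q\,p_Nq_N)(z)},
\]
where the last integral runs over $\re z=-R$ if $u>0$ and over $\re z=R$ if
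$u\le0$.

\begin{lem}\label{L:contours}
For all large $N$ and all $(\hat\bfx,\hat\bfy)\in U$ with positive real entries,
\begin{equation}\label{E:identity}
D_\lambda(\kappa+\sigma)=\det(\Id-K^N)_{(\sigma,\infty)} .
\end{equation}
\end{lem}

\begin{proof}
Take $N$ so large that $\kappa+\sigma>0$ and all noncritical parameters,
including $a$ and $b$, exceed $4R$. Apply Proposition~\ref{P:fred} with
$t=\kappa+\sigma$ and $\phi_i=e^{\sigma z}\phi_i^N$, and shift $\xi,\zeta$ by
$\sigma$. This gives a determinant on $(\sigma,\infty)$ whose kernel
is~\eqref{E:Kfin} with $\phi^N$ in place of $\phi$. We show that this kernel is
$K^N$.

The integrand is a rational function times $e^{(\kappa+\xi)w-(\kappa+\zeta)v}$.
We can therefore open $\cC_-$ into a left wedge and $\cC_+$ into a right wedge,
with apexes just to the left and to the right of $0$, and translate these wedges
horizontally with no contribution from infinity. Apart from $v=w$, the only poles
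in $[-4R,4R]$ are $w=-\hat y_h$, present when $i=1$, and $v=\hat x_h$, present
when $j=2$. If $(i,j)\ne(1,2)$, we thus reach $\gamma_i\times\Gamma_j$ without
crossing a pole.

Let $(i,j)=(1,2)$, $u:=\xi-\zeta$ and $g(z):=e^{zu}\phi_1^N(z)/\phi_2^N(z)$. If
$u>0$, move the $w$-wedge to $\gamma_2$. This leaves small anticlockwise loops
around the points $-\hat y_h$. Then move the $v$-wedge to $\Gamma_2$. For $w$ on
the loops it crosses the pole $v=w$, which contributes the sum of the residues of
$g$ at the zeros of $q$.

If $u\le0$, move the $v$-wedge to $\Gamma_1$. This leaves small clockwise loops
around the points $\hat x_h$. Then move the $w$-wedge to $\gamma_1$. The pole
$w=v$ now contributes minus the sum of the residues of $g$ at the zeros of $p$.

In both cases the contribution is $G(u)-E_N(u)$, as one sees by shifting the line
of integration in $G$. The loops can now be enlarged to $\cC_R$ or $-\cC_R$,
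which produces $\Sigma_{12}$. The entry is therefore
$K[\phi^N]_{12}+(G-E_N)-G=K^N_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
On the line of integration in $E_N$ we have $|e^{zu}|\le1$, and each factor of
$p_Nq_N$ has modulus at least $1/2$ for large $N$. As $\deg(pq)\ge2$, the
integrand is uniformly $\Or(|z|^{-2})$. Hence $E_N$ is uniformly bounded, and it
converges to the same integral with $p_N=q_N=1$. That integral is zero, because
the line can be moved away from the origin to infinity without meeting a pole.

For $\xi,\zeta\ge\sigma$ and $(w,v)\in\Sigma_{ij}$, \eqref{E:geom} gives
\[
\bigg|\frac{e^{w\xi-v\zeta}}{v-w}\bigg|\le\frac2R\,e^{|\sigma|(|w|+|v|)}\,
e^{c_i(\xi-\sigma)-c_j'(\zeta-\sigma)} .
\]
Apply Lemma~\ref{L:bound} with $M=|\sigma|+1$. Together with dominated
convergence and the facts about $E_N$, it shows that
\[
K^N_{ij}(\xi,\zeta)\to K[\phi^\infty]_{ij}(\xi,\zeta)
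\qquad\text{and}\qquad
|K^N_{ij}(\xi,\zeta)|\le Ce^{c_i\xi-c_j'\zeta}
\]
for $\xi,\zeta\ge\sigma$, with $C$ uniform on $U$ and in large $N$. Since
$c_i-c_i'=-2R$ for both values of $i$, Hadamard's inequality gives
\begin{equation}\label{E:major}
\Big|\det\big[K^N_{i_hi_{h'}}(\xi_h,\xi_{h'})\big]_{h,h'=1}^\nu\Big|
\le C^\nu\nu^{\nu/2}e^{-2R(\xi_1+\dots+\xi_\nu)} .
\end{equation}
This is an integrable and summable majorant for the series~\eqref{E:series}. We
use it twice.

First, fix a large $N$. The entries of $K^N$ are holomorphic on $U$, so
by~\eqref{E:major} the right-hand side of~\eqref{E:identity} is holomorphic on
$U$. The left-hand side is entire. By Lemma~\ref{L:contours} the two sides agree
on an open real cube, and hence on all of $U$. In particular,
\eqref{E:identity} holds at the original value of $(\hat\bfx,\hat\bfy)$.

Second, let $N\to\infty$ at that value. By~\eqref{E:prob}, \eqref{E:identity} and
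dominated convergence,
\[
\Pb\big(\lpp\le4N+(16N)^{1/3}s\big)\longrightarrow
\det(\Id-K[\phi^\infty])_{(\sigma,\infty)}
=F_{\bfx_{\mathcal I}-\tau,\;\bfy_{\mathcal J}+\tau}(s+\tau^2).\qedhere
\]
\end{proof}

\begin{rem}
Each $F_{\bfx,\bfy}$ is a continuous distribution function. It is nondecreasing
by Theorem~\ref{T:main} with $\tau=0$. The bound~\eqref{E:major} passes to the
limit kernel, so $F_{\bfx,\bfy}$ is continuous and tends to $1$ at $+\infty$.
Finally, $L^{\bm\alpha,\bm\beta}_{N,N}$ is at least the passage time from $(1,1)$
to $(N,N)$, which under the same scaling converges to the GUE Tracy--Widom
law~\cite{Jo00}. Hence $F_{\bfx,\bfy}$ tends to $0$ at $-\infty$.
\end{rem}

\end{document}
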